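# SELFEXTENSIONS OVER TAME BLOCKS AND RELATED GROUP ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdmann, Klász and Marczinzik asked whether an indecomposable module $M$ over a finite group algebra with $\mathrm{Ext}^1(M,M)\neq0$ has $\mathrm{Ext}^i(M,M)\neq0$ for all $i\geq1$. We prove this for every block of finite or tame representation type, over any field. We then decide the question for every group $G$ such that $O^p(G)$ has finite or tame representation type. The answer is not always positive, and it can be read off from the hyperfocal subgroup and its embedding in $G$. For simple modules it is positive for all of these groups.

## Introduction

The selfextension groups of a non-projective module over a finite group algebra are non-zero in infinitely many degrees, by finite generation of cohomology. It is much harder to say in which individual degrees they can vanish. Throughout, $G$ is a finite group and $K$ is a field of characteristic $p>0$. We are concerned with the following question of Erdmann, Klász and Marczinzik [EKM].

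**Question M 0.1.** *Suppose that $M$ is an indecomposable $KG$-module and $\mathrm{Ext}^1_{KG}(M,M)\neq0$. Is $\mathrm{Ext}^i_{KG}(M,M)$ non-zero for every $i\geq1$?*

The main theorem of [EKM] gives a positive answer for $p$-groups, abelian groups and periodic group algebras. For simple modules the assertion is their Conjecture S, which they prove for tame blocks using presentations by quivers and relations. Cruz and Marczinzik [CM] have since settled the case of the trivial module, and with it the case where $H^1(G,K)\neq0$ and $p\nmid\dim M$.

Our first result passes from the simple modules of a tame block to all of its indecomposable modules. We count the Klein four group as dihedral, and quaternion includes generalised quaternion.

**Theorem 0.2.** *Let $B$ be a block of $KG$ of finite or tame representation type, that is, with cyclic, dihedral, semidihedral or quaternion defect groups. Then Question M has a positive answer for every indecomposable $B$-module.*

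The cyclic and quaternion cases are due to [EKM]. The main difficulty lies in degree two for semidihedral defect groups. Our proof does not use the classification of tame blocks.

Recall that $O^p(G)$ is the smallest normal subgroup of $p$-power index in $G$. Its intersection with a Sylow $p$-subgroup is called the *hyperfocal subgroup*. Our second result is a complete answer whenever $O^p(G)$ is not of wild type. There is no restriction on the $p$-group $G/O^p(G)$, so $KG$ itself is usually wild.

**Theorem 0.3.** *Let $P$ be a Sylow $p$-subgroup of $G$, and put $N=O^p(G)$ and $R=P\cap N$. Assume that $R$ is cyclic, dihedral, semidihedral or quaternion. Then Question M has a positive answer for $KG$ if and only if one of the following holds:*

1. *$R=1$ or $R=P$.*
2. *$R$ is dihedral or quaternion.*
3. *$R$ is cyclic, $|N_N(R):C_N(R)|=2$, and every element of order $p$ in $P$ centralises $R$.*

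All three cases of [EKM, Theorem 0.2] are contained in (1) and (2). Indeed, $R=1$ for $p$-groups and abelian groups, while for periodic group algebras $R$ is trivial, equal to $P$, or quaternion. In characteristic two the theorem also gives a positive answer for $\mathrm{GL}_2(q)$ and $\mathrm{P\Gamma L}_2(q)$ with $q$ odd, and for their direct products with arbitrary $2$-groups. The answer is positive for the Mathieu group $M_{11}$ but negative for $M_{11}\times C_2$. The class of groups in Theorem 0.3 also occurs in work of Hiramae and Kozakai on $\tau$-tilting finiteness [HK].

The exceptions disappear for simple modules.

**Theorem 0.4.** *Assume that the hyperfocal subgroup of $G$ is cyclic, dihedral, semidihedral or quaternion. Then Conjecture S holds for $KG$.*

We do not obtain a classification when $O^p(G)$ is wild. One of our results does apply to every finite group: by Proposition 3.3, a module has non-zero selfextensions in all degrees unless its variety comes from $O^p(G)$.

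## 1. Selfextensions in the stable category

Modules are finite dimensional left modules, and $k$ is an algebraic closure of $K$. When working in the stable category we disregard projective summands, and we write $\Sigma=\Omega^{-1}$. For $i\in\mathbb Z$ put
$$E^i(X,Y)=E^i_G(X,Y)=\underline{\mathrm{Hom}}(\Omega^iX,Y).$$
This is $\mathrm{Ext}^i(X,Y)$ for $i\geq1$. Tate duality is a natural isomorphism
$$E^i(X,Y)\cong E^{-1-i}(Y,X)^*.$$
A module $M$ is *rigid* if $E^1(M,M)=0$.

We call two $kG$-modules *conjugate* if one is obtained from the other by twisting with an automorphism of $G$ and an automorphism of $k$. The groups $E^i$ commute with field extension. If $M$ is an indecomposable $KG$-module, then the indecomposable summands of $k\otimes_KM$ are twists of one another by automorphisms of $k$.

The first lemma is the argument of [EKM, Proposition 2.6], with period three included.

**Lemma 1.1.** *Let $M$ be non-projective with $\Omega^dM\cong M$, where $1\leq d\leq4$. If $E^n(M,M)=0$ for some $n$, then $d\geq3$, and $E^i(M,M)=0$ precisely when $i\equiv1$ or $i\equiv-2\pmod d$.*

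*Proof.* The groups in degrees $0$ and $-1$ are non-zero, by Tate duality. The only residues that can remain are $1$ and $-2$, and the groups in these two degrees are dual. □

The next lemma is known, see [HZ]. We include the short proof.

**Lemma 1.2.** *Let $f:X\to Y$ be a non-zero stable map between indecomposable modules, and assume $E^1(Y,X)=0$. Then the cone $Z$ of $f$ is indecomposable or zero.*

*Proof.* The map $E^0(Y,Y)\to E^0(Y,Z)$ is onto, so $E^0(Y,Z)$ is a cyclic module over a local ring. If $Z=Z_1\oplus Z_2$ with both summands non-zero, we may therefore assume $E^0(Y,Z_2)=0$. The projection $Z\to Z_2$ then factors through $Z\to\Sigma X$. Since $\Sigma X$ is indecomposable, the resulting split epimorphism $\Sigma X\to Z_2$ is invertible. Hence $Z\to\Sigma X$ is a split epimorphism, which forces $f=0$. □

We use support varieties in two settings. Let $A$ be either a block of $kG$ with defect group $D$, or the whole algebra $kG$ with Sylow $p$-subgroup $D$. Write $H^*(A)\subseteq H^*(D,k)$ for the ring of elements stable under the corresponding fusion system. For the following facts we refer to [B1, Volume II, Chapter 5] for group algebras, and to [L1, L2] and [BL, Corollary 1.2] for blocks.

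* The ring $H^*(A)$ is Noetherian, and $H^*(D,k)$ is finite over it. It acts graded centrally on the stable category, and each $\mathrm{Ext}^*_A(X,Y)$ is finitely generated over it. A class $\zeta$ of degree $d$ gives a stable map $\zeta_M:\Omega^dM\to M$.
* The annihilator of $\mathrm{Ext}^*_A(M,M)$ defines a homogeneous variety $\mathcal V(M)$, whose dimension is the complexity of $M$. If $M$ is indecomposable of complexity one, then $\mathcal V(M)$ is a line.
* If a homogeneous class $\zeta$ of positive degree vanishes on $\mathcal V(M)$ only at the origin, then $\zeta_M$ is invertible. If $\mathcal V(X)\cap\mathcal V(Y)=\{0\}$, then $E^*(X,Y)=0$.

## 2. Tame blocks of group algebras

### 2.1. Cyclic, dihedral and quaternion defect groups

We need the cyclic case of [EKM] in an explicit form. Recall that a block with non-trivial cyclic defect groups has fewer than $p$ simple modules.

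**Lemma 2.1.** *Let $B$ be a block of $KG$ with cyclic defect groups and $e$ simple modules. Let $M$ be an indecomposable non-projective $B$-module with $E^n(M,M)=0$ for some $n$. Then there is an integer $1\leq\ell<e$ such that $E^i(M,M)\neq0$ exactly when*
$$i\equiv0,2,\dots,2\ell-2\quad\text{or}\quad i\equiv-1,-3,\dots,-(2\ell-1)\pmod{2e}.$$
*In particular, $M$ is rigid. If $K=k$, the non-zero groups are one-dimensional.*

*Proof.* By Green correspondence we may replace $B$ by a symmetric Nakayama algebra with $e$ simple modules, see [F, Chapter VII]. Its Loewy length $L$ is congruent to $1$ modulo $e$. Replacing $M$ by $\Omega M$ if necessary, assume that $M$ has length $\ell\leq L/2$. Then no non-zero map between indecomposable modules of length $\ell$ factors through a projective module.

Label the composition factors of $M$ by $0,\dots,\ell-1$ modulo $e$. The module $\Omega^{2j}M$ has length $\ell$ and top $j$. Thus $E^{2j}(M,M)\neq0$ exactly when $j$ occurs in $M$, and over $k$ its dimension is the multiplicity of $j$. Tate duality gives the odd degrees. If $\ell\geq e$, no group vanishes. □

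For the next lemma, $A$ and $D$ are as in Section 1.

**Lemma 2.2.** *Let $D$ be dihedral or quaternion, and put $d=3$ or $d=4$, respectively. There is an $\mathrm{Aut}(D)$-invariant class $\zeta\in H^d(A)$ such that $\zeta_M$ is invertible for every $A$-module $M$ with $E^n(M,M)=0$ for some $n\geq2$.*

*Proof.* If $D$ is quaternion, take the periodicity class in $H^4(D,\mathbb F_2)$. On each non-trivial subgroup it restricts to the unique non-zero class of degree four, so it is stable and invariant.

If $D$ is dihedral, embed it in $\mathrm{SO}(3)$ and let $w_2,w_3$ be the Stiefel–Whitney classes. Then $H^*(D,k)$ is finite over $k[w_2,w_3]$. For any subgroup $D_0\leq D$, all embeddings $D_0\to\mathrm{SO}(3)$ have the same Stiefel–Whitney classes. For cyclic $D_0\neq1$, the class $w_2$ is the non-zero element of $H^2(D_0,\mathbb F_2)$ and $w_3=0$. For dihedral $D_0$, cohomology is detected on Klein four subgroups, and their embeddings are all equivalent. Thus $w_2$ and $w_3$ are stable and $\mathrm{Aut}(D)$-invariant.

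Take $\zeta=w_3$. We may assume that $M$ is indecomposable and non-projective. Some monomial in $w_2,w_3$ has degree $n$, so $w_2w_3$ vanishes on $\mathcal V(M)$. Hence $\mathcal V(M)$ is a line. By Lemma 1.1 we have $\Omega^2M\not\cong M$, so $w_2$ vanishes on this line. Therefore $w_3$ does not. □

### 2.2. Semidihedral defect groups

Let $B$ be a block of $kG$ with semidihedral defect group $D$ and fusion system $\mathcal F$. The maximal elementary abelian subgroups of $D$ form one conjugacy class of self-centralising Klein four groups. Fix one of them, $V$. By Quillen's theorem, the variety of $H^*(B)$ is irreducible of dimension two.

There are four saturated fusion systems on $D$. They are generated by the inner automorphisms together with neither, one or both of $\mathrm{Aut}(V)$ and $\mathrm{Aut}(Q_8)$, where $Q_8\leq D$; see [CG]. The largest belongs to the groups with no subgroup of index two, and its cohomology ring is
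$$k[a,b,c]/(c^2+a^2b),\qquad |a|=3,\quad|b|=4,\quad|c|=5.\tag{1}$$
See [B3, Section 1.2]. Consequently $H^*(B)$ contains the ring (1) and is finite over it.

If $\mathrm{Aut}_{\mathcal F}(V)\neq\mathrm{Aut}(V)$, then the homomorphism $D\to\mathbb F_2$ with quaternion kernel is stable. It is a non-nilpotent class in $H^1(B)$, since it is non-zero on an involution.

**Lemma 2.3.** *Let $M$ be a $B$-module.*

1. *If $\mathcal V(M)$ is a line, then $\Omega^3M\cong M$ or $\Omega^4M\cong M$.*
2. *If $M$ has complexity two and $E^n(M,M)=0$ with $n\geq2$, then $n=2$ and $\mathrm{Aut}_{\mathcal F}(V)=\mathrm{Aut}(V)$.*

*Proof.* (1) At least one of $a,b$ is non-zero on the line.

(2) The variety of $M$ is the whole variety, so every non-nilpotent class acts non-trivially on $M$. The ring (1) is a domain and is non-zero in every degree at least three. If $\mathrm{Aut}_{\mathcal F}(V)\neq\mathrm{Aut}(V)$, there are non-nilpotent classes in all degrees. □

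For the rest of this subsection assume $\mathrm{Aut}_{\mathcal F}(V)=\mathrm{Aut}(V)$. Choose a $B$-Brauer pair $(V,\varepsilon)$. Let $T$ be the subgroup of index two in $N_G(V,\varepsilon)$ which contains $C_G(V)$, and choose $s\in N_G(V,\varepsilon)\setminus T$. The block $kT\varepsilon$ has normal defect group $V$ and inertial quotient of order three. By Külshammer's theorem [Kü], see also [L3, Theorem 6.14.1], it is a matrix algebra over $kA_4$, compatibly with the embeddings of $V$. We may therefore identify its modules with $kA_4$-modules, preserving their rank varieties over $V$. We view these varieties in $\mathbb P^1(k)$.

The automorphisms of order three of $V$ fix two points $y,y'\in\mathbb P^1(k)$. These are not $\mathbb F_2$-rational, and $s$ interchanges them. We recall the classical description of the indecomposable non-projective $kA_4$-modules, see [E].

* The non-periodic ones are the $\Omega^mS$, with $m\in\mathbb Z$ and $S$ one of the three simple modules. They are rigid.
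* Each periodic one has as its variety a single orbit of $A_4/V$. Those with variety $\{y\}$ remain indecomposable on restriction to $V$.
* Three modules $C_0,C_1,C_2$ with variety $\{y\}$ have length two. Each is determined among all modules of length two by its top and socle, and $\Omega$ permutes them cyclically.

The sum $C=C_0\oplus C_1\oplus C_2$ is induced from the two-dimensional $kV$-module with variety $\{y\}$. Frobenius reciprocity gives, for indecomposable $U$,
$$\dim E^0(U,C)=\begin{cases}1&\text{if }U\cong\Omega^mS,\\2&\text{if }U\text{ has variety }\{y\},\\0&\text{otherwise.}\end{cases}\tag{2}$$
Taking $U=C_j$ and using Tate duality, we obtain
$$E^0(C_j,C_j)=k,\qquad E^4(C_j,C_j)\cong E^1(C_j,C_j)=0.\tag{3}$$

Write $I=\mathrm{Ind}_T^G$, a functor on $kT\varepsilon$-modules. It is left and right adjoint to $X\mapsto\varepsilon X$. Let $\mathcal T$ be the stable category of $kT\varepsilon$-modules with variety contained in $\{y\}$. If a $kG$-module $X$ has complexity at most one, then $\varepsilon X=X_y\oplus X'$, where $X_y\in\mathcal T$ and the variety of $X'$ avoids $y$.

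The following is a block version of an argument for modules supported on a line, compare [B2].

**Lemma 2.4.** *The functor $I$ is fully faithful on $\mathcal T$. If $X$ has complexity at most one, then $I(X_y)$ is a summand of $X$ in the stable category.*

*Proof.* For $Y,Y'\in\mathcal T$, the Mackey formula gives
$$E^0_G(IY,IY')=\bigoplus_{g\in T\backslash G/T}E^0_{T\cap{}^gT}(Y,{}^gY').$$
If $g\notin N_G(V)$, then $\mathrm{Hom}_k(Y,{}^gY')$ is projective relative to the proper subgroup $V\cap{}^gV$ of $V$. The module $Y$ is free over this subgroup, so the term vanishes. If $g$ normalises $V$ but does not fix $\varepsilon$, the two modules lie in different blocks of $kC_G(V)$. If $g\in Ts$, their varieties are disjoint. Only the term $g=1$ remains.

On modules of complexity at most one, $X\mapsto X_y$ is left and right adjoint to $I|_{\mathcal T}$. By full faithfulness and the triangle identities, both adjunction maps
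$$I(X_y)\longrightarrow X\longrightarrow I(X_y)$$
become isomorphisms after applying $(-)_y$. Their composite is $I(h)$ for some endomorphism $h$ of $X_y$. Since $(Ih)_y$ identifies with $h$, this composite is invertible. □

**Proposition 2.5.** *Let $M$ be a $B$-module whose indecomposable summands $M_i$ are pairwise conjugate and have complexity two. If $E^2(M,M)=0$, then $M$ is rigid.*

*Proof.* (i) We first show that $M_i$ and $\varepsilon M_i$ have, on restriction to $V$, the same non-periodic indecomposable summands up to multiplicity, and that such summands exist.

Decompose $M_i$ according to the block idempotents $\varepsilon'$ of $kC_G(V)$. If $(V,\varepsilon')$ is a $B$-Brauer pair, then $\varepsilon'$ is $N_G(V)$-conjugate to $\varepsilon$, because the Klein four subgroups of $D$ are conjugate. The non-periodic indecomposable $kV$-modules $\Omega^mk$ are invariant under $\mathrm{Aut}(V)$, so these components contribute the same ones. For any other $\varepsilon'$ we have $\mathrm{Br}_V(\varepsilon'1_B)=0$. Then $\varepsilon'M_i$ restricts to a sum of modules induced from proper subgroups of $V$, and these are periodic or projective. Finally, $M_i$ is relatively $D$-projective, so its restriction to $V$ has complexity two by the Alperin–Evens theorem.

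(ii) Form the triangle
$$\Omega^4M_i\xrightarrow{\ b\ }M_i\xrightarrow{\ \pi_i\ }X_i\longrightarrow\Omega^3M_i.\tag{4}$$
Its first map is neither zero nor invertible. Moreover,
$$E^1(M_i,\Omega^4M_i)=E^{-3}(M_i,M_i)\cong E^2(M_i,M_i)^*=0.$$
Thus $X_i$ is indecomposable by Lemma 1.2. Since $b^2$ annihilates $E^*(X_i,X_i)$, it has complexity one.

By (i) and (2), we have $E^0(M_i,IC)=E^0(\varepsilon M_i,C)\neq0$. Hence the stably indecomposable modules $IC_j$ belong to $B$. The class $b$ acts as zero on each of them, by (3) and Lemma 2.4. Applying $E^*(-,IC)$ to (4) and using $\Omega C\cong C$, we obtain
$$\dim E^0(\varepsilon X_i,C)=2\dim E^0(\varepsilon M_i,C)>0.\tag{5}$$
So $Y_i=(X_i)_y$ is non-zero. By Lemma 2.4, $X_i\cong IY_i$ and $Y_i$ is indecomposable. The left side of (5) is therefore $2$. It follows from (2) that
$$\varepsilon M_i\cong\Omega^{m_i}S_i\oplus W_i,$$
where $S_i$ is simple and the variety of $W_i$ avoids $y$.

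(iii) The module $U=\Omega^{m_i}S_i$ does not depend on $i$. Indeed, (i) shows that $m_i$ can be read off from the restriction of $M_i$ to any Klein four subgroup on which it has complexity two, since all these subgroups are $G$-conjugate to $V$. Thus conjugate modules have the same $m_i$.

Also, $\varepsilon M_i$ is $s$-stable, and hence so is $S_i$. The element $s$ permutes the three simple modules with order at most two. It cannot fix all of them, since it would then fix $C_0$, whose variety it moves. So it fixes exactly one.

(iv) Let $\theta:M_i\to\Sigma M_j$ be a stable map. Under adjunction, $(\Sigma\pi_j)\theta$ corresponds to a composite
$$U\oplus W_i\longrightarrow\Sigma U\oplus\Sigma W_j\longrightarrow\Sigma Y_j.$$
This is zero, because $U$ is rigid and $E^*(W_i\oplus W_j,Y_j)=0$. By (4), the map $\theta$ factors through $\Sigma\Omega^4M_j$. But
$$E^0(M_i,\Sigma\Omega^4M_j)=E^{-3}(M_i,M_j)\cong E^2(M_j,M_i)^*=0.$$
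Hence $\theta=0$. □

### 2.3. The result for tame blocks

**Theorem 2.6.** *Let $B$ be a block of $kG$ with dihedral, semidihedral or quaternion defect groups. Let $M$ be a $B$-module whose indecomposable summands are pairwise conjugate. If $E^n(M,M)=0$ for some $n\geq2$, then $M$ is rigid.*

*Proof.* We may assume that $M$ is not projective. The dihedral and quaternion cases follow from Lemmas 2.2 and 1.1. In the semidihedral case all summands have the same complexity. If it is two, apply Lemma 2.3(2) and Proposition 2.5. If it is one, collect the summands according to their varieties. There are no extensions between different parts, and each part is rigid by Lemmas 2.3(1) and 1.1. □

*Proof of Theorem 0.2.* For cyclic defect groups use Lemma 2.1. Otherwise apply Theorem 2.6 to each block component of $k\otimes_KM$. □

The following consequence will be used for Theorem 0.4.

**Corollary 2.7.** *Let $S$ be a simple module in a block of $kG$ of finite or tame type. If $E^n(S,S)=0$ with $n\geq2$, then*
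$$\chi_n(S)=\sum_{i=0}^{n-1}(-1)^i\dim\mathrm{Ext}^i_{kG}(S,S)$$
*is not divisible by $p$.*

*Proof.* If $S$ is projective, then $\chi_n(S)=1$. If it has complexity two, then $n=2$ and $S$ is rigid, so again $\chi_n(S)=1$.

In the remaining cases with non-cyclic defect groups, $p=2$ and Lemma 1.1 applies. The non-zero terms have dimension one. They occur in degree $0$ and in pairs of degrees $jd-1,jd$, so their number is odd.

For cyclic defect groups use Lemma 2.1. A full period contributes zero, so we may take $1\leq n\leq2e-2$. Within this period the $r$-th non-zero odd degree is $2e-2\ell+2r-1>2r$. For $r<\ell$ it therefore comes after the $(r+1)$-st non-zero even degree, and for $r=\ell$ it does not occur in the sum. Thus $1\leq\chi_n(S)\leq\ell<p$. □

## 3. Normal subgroups of $p$-power index

In this section $N$ is a normal subgroup of $G$ such that $Q=G/N$ is a $p$-group.

### 3.1. Consequences of vanishing in one degree

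**Lemma 3.1.** *Let $M$ be a $KG$-module.*

1. *If $E^n_G(M,M)=0$, then $E^n_L(M,M)=0$ whenever $N\leq L\leq G$.*
2. *$M$ is rigid if and only if it is relatively $N$-projective and its restriction to $N$ is rigid. In this case $\mathrm{Ind}_N^G\mathrm{Res}_NM\cong M^{|Q|}$.*

*Proof.* We have $E^n_L(M,M)\cong E^n_G(M,M\otimes K[G/L])$, and $M\otimes K[G/L]$ is filtered by copies of $M$. This proves (1). If $M$ is rigid, the filtration for $L=N$ splits. Conversely, restriction to $N$ is injective on $E^1_G(M,M)$ when $M$ is relatively $N$-projective. □

We next regard cochains for $N$ as a complex of free $kQ$-modules. An integral complex of this kind, with $Q$ abelian, is also the starting point of [CM]. We write $d_2$ for the differential on the second page of the Lyndon–Hochschild–Serre spectral sequence.

**Lemma 3.2.** *Let $X$ be a $kG$-module with $H^m(G,X)=0$, where $m\geq1$.*

1. *Classes of degree at least $m$ inflated from $Q$ annihilate $H^0(G,X)$.*
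2. *Every $\xi\in H^{m+2}(N,X)^Q$ with $d_2\xi=0$ is restricted from $G$.*
3. *If $H^{m+1}(N,X)=0$, then $H^{m+1}(G,X)=0$.*
4. *$|Q|$ divides $\sum_{i=0}^{m-1}(-1)^i\dim H^i(N,X)$.*

*Proof.* Let $J$ be the complex of $N$-fixed points in a minimal injective $kG$-resolution of $X$. Its terms are free $kQ$-modules, and its cohomology is $H^*(N,X)$. By minimality the differential vanishes on $J^Q$, so $(J^i)^Q=H^i(G,X)$. Since $Q$ is a $p$-group, $J^m=0$. Thus
$$J=J^{<m}\oplus J^{>m}$$
as complexes. This splits the $H^*(Q,k)$-module $H^*(G,X)=H^*(Q,J)$. It also splits the spectral sequence, which is the hypercohomology spectral sequence of $J$.

The summand $H^*(Q,J^{<m})$ is concentrated in degrees below $m$, which gives (1). The spectral sequence of $J^{>m}$ has no rows below $m+1$, which gives (2). The space $(J^{m+1})^Q$ embeds in $H^{m+1}(J)$, which gives (3). The sum in (4) is the Euler characteristic of $J^{<m}$. □

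Let $\mathcal V_G$ be the variety of $H^*(G,k)$, and write $\mathcal V_G(M)$ for the variety of $M$ in it.

**Proposition 3.3.** *If a $kG$-module $M$ has $E^n_G(M,M)=0$ for some $n\geq1$, then $\mathcal V_G(M)$ is contained in the image of $\mathcal V_N$.*

*Proof.* Suppose that $v\in\mathcal V_G(M)$ lies outside this image. By Quillen's theorem, $v$ comes from a point of $\mathcal V_W$ for an elementary abelian $p$-subgroup $W$. That point does not lie in $\mathcal V_{W\cap N}$, so it has non-zero image in $\mathcal V_{WN/N}$. The map $\mathcal V_{WN/N}\to\mathcal V_Q$ is finite. Hence some homogeneous class of positive degree inflated from $Q$ is non-zero at $v$. A power of this class annihilates $\mathrm{id}_M$, by Lemma 3.2(1) with $X=\mathrm{End}_k(M)$. This is a contradiction. □

By the Avrunin–Scott theorem, a module whose variety lies in the image of $\mathcal V_N$ is projective as soon as its restriction to $N$ is projective. We use this twice in the next proof.

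**Proposition 3.4.** *Let $M$ be a $kG$-module and $d\in\{3,4\}$. Suppose that $\zeta\in H^d(N,k)^Q$ acts invertibly on $\mathrm{Res}_NM$, and that $p=2$ or $d_2\zeta=0$. If $E^n_G(M,M)=0$ for some $n\geq1$, then $M$ is rigid.*

*Proof.* Assume that $M$ is not projective. Then neither is $\mathrm{Res}_NM$, by Proposition 3.3. We omit the arguments $(M,M)$ from the groups $E^i$. By Lemmas 3.1 and 1.1, $E^i_N=0$ precisely when $i\equiv1,-2\pmod d$. Thus one of $n$ and $-1-n$ has the form $jd+1$ with $j\in\mathbb Z$, and $E_G^{jd+1}=0$.

Put $X=\mathrm{Hom}_k(M,\Omega^rM)$. For large $r$ we have $H^{i+r}(G,X)=E^i_G$ and $H^{i+r}(N,X)=E^i_N$ in all degrees used below. So Lemma 3.2 applies to these groups.

We claim that
$$E_G^{td-2}=0\qquad\text{for }t=-j\text{ and for }t=j+1.\tag{6}$$
The first case is Tate duality. The second is the known vanishing if $d=3$, and follows from Lemma 3.2(3) if $d=4$. Choose the even one of these two values of $t$.

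The element $\xi=(\zeta_M)^t\in E^{td}_N$ is invertible and $Q$-invariant. The spectral sequence for $X$ is a module over the one for $k$. Our assumption gives $d_2(\zeta^2)=0$, and $d_2(\mathrm{id}_M)=0$ because the identity is restricted from $G$. If $t\geq0$, the Leibniz rule gives $d_2\xi=0$. If $t<0$, it gives $\zeta^{-t}d_2\xi=0$, and again $d_2\xi=0$ because $\zeta$ acts invertibly on $E^*_N$.

By (6) and Lemma 3.2(2), $\xi$ is the restriction of a stable $kG$-map $\Omega^{td}M\to M$. Its cone is projective over $N$ and has variety contained in $\mathcal V_G(M)$, so it is projective by Proposition 3.3. Therefore $\Omega^{td}M\cong M$, and
$$(E^1_G)^*\cong E_G^{-2}\cong E_G^{td-2}=0.\qquad\square$$

### 3.2. The positive cases

From now on $N=O^p(G)$, and $P,R$ are as in Theorem 0.3. Note that $N$ has no non-trivial $p$-quotient.

Suppose that $R\neq1$ is cyclic, and put $e=|N_N(R):C_N(R)|$. By Burnside's transfer theorem $e\geq2$, so $p$ is odd. The Tate cohomology $\hat H^i(N,k)$ is one-dimensional for $i\equiv0,-1\pmod{2e}$ and zero otherwise. In the non-zero degrees, restriction to $R$ is an isomorphism.

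**Lemma 3.5.** *Assume that $R$ is cyclic and $e=2$, and let $\zeta$ generate $H^4(N,\mathbb F_p)$. Let $N\leq L\leq G$, and consider the spectral sequence of $N\trianglelefteq L$.*

1. *If $R$ is central in $P\cap L$, then $d_2\zeta=0$.*
2. *If $|L:N|=p$ and $R$ is not central in $P\cap L$, then $d_2\zeta$ and $d_2(\zeta^2)$ are non-zero.*

*Proof.* Compare with the spectral sequence of $R\trianglelefteq P\cap L$, which has the same quotient. Up to a scalar, $\zeta$ restricts to $v^2$, where $v$ generates $H^2(R,\mathbb F_p)$. Multiplication by $v$ is a periodicity isomorphism, and $d_2(v^m)=mv^{m-1}d_2v$. Since $p$ is odd, it suffices to decide whether $d_2v$ vanishes.

(1) The class $v$ is the reduction of an invariant integral class, and $H^1(R,\mathbb Z)=0$. Thus $d_2v=0$.

(2) The non-cyclic group $P\cap L$ contains an element $g\notin R$ of order $p$. So the extension splits, and all differentials into the bottom row vanish. If $d_2v=0$, then $v$ extends to $P\cap L$. This gives a central extension by $C_p$ in which the preimage $\tilde R$ of $R$ is cyclic of order $p|R|$. A lift of $g$ acts on $\tilde R$ with order dividing $p$, hence as a power congruent to $1$ modulo $|R|$. Thus $g$ centralises $R$, a contradiction. □

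*Proof of sufficiency in Theorem 0.3.* If $R=P$, apply Theorem 0.2. In the other cases we show that every $kG$-module $M$ with $E^n_G(M,M)=0$ for some $n\geq2$ is rigid, whether or not it is indecomposable. This implies the assertion over $K$.

If $R=1$, then $M$ is projective by Proposition 3.3.

If $R$ is dihedral or quaternion, take the class $\zeta$ of Lemma 2.2 for $A=kN$. It is $Q$-invariant because $G=N\,N_G(R)$. It acts invertibly on $\mathrm{Res}_NM$ by Lemmas 3.1(1) and 2.2, so Proposition 3.4 applies.

In case (3), every $x\in P$ with $x^p\in R$ centralises $R$. Otherwise $\langle R,x\rangle$ would be non-cyclic, and so would be generated by $R$ and an element of order $p$. Hence $R$ is central in $P\cap L$ whenever $L/N$ is elementary abelian. By Lemma 3.5(1) and Proposition 3.4, the restriction of $M$ to each such $L$ is rigid, and therefore relatively $N$-projective.

By Higman's criterion, $\mathrm{End}_{kN}(M)$ is thus projective over every elementary abelian subgroup of $Q$. By Chouinard's theorem it is projective over $Q$. Its invariant element $\mathrm{id}_M$ is then a trace from $N$, so $M$ is relatively $N$-projective. Its restriction to $N$ is rigid, by the case $L=N$. Now apply Lemma 3.1(2). □

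### 3.3. Simple modules

*Proof of Theorem 0.4.* Let $S$ be a simple $KG$-module with $E^n_G(S,S)=0$, where $n\geq2$. The module $\bar S=k\otimes_KS$ is semisimple. Let $S_0$ be a simple summand of its restriction to $N$. All blocks of $kN$ have finite or tame type.

Suppose that $S_0$ is stable under a subgroup $L>N$ with $|L:N|=p$. The unique simple $kL$-module $S_1$ lying over $S_0$ is an extension of $S_0$. Since $L$ is subnormal, $S_1$ is a summand of $\mathrm{Res}_L\bar S$. Hence $E^n_L(S_1,S_1)=0$. Lemma 3.2(4), applied to $\mathrm{End}_k(S_1)$, gives $p\mid\chi_n(S_0)$. This contradicts Corollary 2.7.

Thus every such $S_0$ has stabiliser $N$. By Clifford theory $\bar S$ is relatively $N$-projective. By Lemma 3.1(2) it remains to show that its restriction to $N$ is rigid.

The summands of this restriction are pairwise conjugate. If their blocks have non-cyclic defect groups, Theorem 2.6 applies to each block component. If the defect groups are cyclic, work over $K$. The stabiliser in $Q$ of such a block of $KN$ fixes each of its simple modules, because there are fewer than $p$ of them. Each block component of $\mathrm{Res}_NS$ is therefore a sum of copies of one simple module, and is rigid by Theorem 0.2. □

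## 4. Groups for which Question M has a negative answer

We keep the notation $N=O^p(G)$ and $Q=G/N$. If none of the conditions in Theorem 0.3 holds, then $Q\neq1$ and we are in one of the following cases:

* (a) $R$ is cyclic and $e\geq3$.
* (b) $R$ is semidihedral.
* (c) $R$ is cyclic, $e=2$, and some element of order $p$ in $P$ does not centralise $R$.

We construct a non-rigid indecomposable module with $\mathrm{Ext}^2=0$ in cases (a) and (b), and with $\mathrm{Ext}^5=0$ in case (c).

### 4.1. Vanishing in degree two

**Proposition 4.1.** *Assume $Q\neq1$. Let $Z$ be an indecomposable $kN$-module, invariant under twisting by $G$ and by automorphisms of $k$, such that*
$$E^1_N(Z,k)\neq0,\qquad E^0_N(k,Z)=0,\qquad E^2_N(k\oplus Z,k\oplus Z)=0.$$
*Then there is a non-rigid indecomposable $KG$-module $M_0$ with $\mathrm{Ext}^2_{KG}(M_0,M_0)=0$.*

*Proof.* Put $q=|Q|$ and choose a non-zero stable map $\Omega Z\to k$. Compose its adjoint with the inclusion of the socle of $kQ$ to obtain
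$$\varphi:\mathrm{Ind}_N^G\Omega Z\longrightarrow k\longrightarrow kQ.$$
This is stably non-zero by adjunction, since $k\to kQ$ splits over $N$. Its source and target are indecomposable by Green's theorem, and
$$E^1_G(kQ,\mathrm{Ind}_N^G\Omega Z)\cong E^0_N(k,Z)^q=0.$$
The restriction to $N$ of the cone $M$ of $\varphi$ has $k^{q-1}$ as a summand. So $M$ is non-zero, and it is indecomposable by Lemma 1.2. The triangle
$$kQ\longrightarrow M\longrightarrow\mathrm{Ind}_N^GZ\longrightarrow\Sigma kQ\tag{7}$$
and the Mackey formula give $E^2_G(M,M)=0$.

Suppose that $M$ is rigid. Then $M^q\cong\mathrm{Ind}_N^G\mathrm{Res}_NM$ has $kQ$ as a summand, so $M\cong kQ$. Restricting (7) to $N$ exhibits $Z^q$ as the cone of a matrix $k^q\to k^q$. Thus $Z^q\cong(k\oplus\Sigma k)^r$ with $r>0$, which contradicts $E^0_N(k,Z)=0$.

Finally, $M$ is a summand of $k\otimes_KM_0$ for some indecomposable $KG$-module $M_0$. All other indecomposable summands are field twists of $M$, and they fit into triangles with the same outer terms as (7). Hence $M_0$ has the required properties. □

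**Corollary 4.2.** *Question M has a negative answer in cases (a) and (b).*

*Proof.* In case (a) take $Z=\Sigma k$. The hypotheses of Proposition 4.1 hold because $H^i(N,k)=0$ for $i=1,2,3$.

In case (b), the ring $H^*(N,k)$ is the ring (1). So $E^i(k,k)=0$ for $i=1,2,-2,-3$, where all groups $E^i$ in this proof are taken over $N$. Apply Section 2.2 to the principal block of $kN$. By (2), (3) and Lemma 2.4, exactly one of the modules $W=IC_j$ has $E^0(k,W)\neq0$, and it satisfies
$$\Omega^3W\cong W,\qquad E^0(W,W)=k,\qquad E^i(k,W)=\begin{cases}k&\text{if }3\mid i,\\0&\text{otherwise.}\end{cases}$$
Complete a non-zero map $\alpha$ to a triangle
$$Z\longrightarrow k\xrightarrow{\ \alpha\ }W\longrightarrow\Sigma Z.$$
Applying $E^*(k,-)$ gives $E^i(k,Z)=0$ for $i=0,2,-3$, and $E^{-2}(k,Z)\neq0$. By duality, $E^2(Z,k)=0$ and $E^1(Z,k)\neq0$. Since $E^1(W,k)\cong E^{-2}(k,W)^*=0$, Lemma 1.2 shows that $Z$ is indecomposable.

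Next consider the exact sequence
$$E^1(Z,k)\longrightarrow E^1(Z,W)\longrightarrow E^2(Z,Z)\longrightarrow0.$$
As $E^i(k,k\oplus W)=0$ for $i=1,2$, its first map identifies with $\alpha_*:E^2(W,k)\to E^2(W,W)$. The dual map is
$$\alpha^*:E^0(W,\Omega^3W)\longrightarrow E^0(k,\Omega^3W).$$
It is injective, because its source is spanned by an isomorphism and $\alpha\neq0$. Hence $E^2(Z,Z)=0$.

It remains to check invariance. All Klein four subgroups of $N$ are conjugate in $N$, so $G=N\,N_G(V)$. Twisting by $N_G(V)$ or by an automorphism of $k$ preserves $T$, the principal block idempotent $\varepsilon$, the trivial module and the set $\{y,y'\}$. It therefore sends the chosen $C_j$ to $C_j$ or ${}^sC_j$. Both induce to $W$. Thus $W$ is invariant, and so is $Z$, because $\alpha$ is unique up to a scalar. □

### 4.2. Vanishing in degree five

**Proposition 4.3.** *In case (c) there is a non-rigid indecomposable $KG$-module $M_0$ with $\mathrm{Ext}^5_{KG}(M_0,M_0)=0$.*

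*Proof.* Choose $L>N$ with $|L:N|=p$ such that $R$ is not central in $P\cap L$. Put $A=K[L/N]\cong K[x]/(x^p)$, and let $F_0$ be the complex
$$A\xrightarrow{\ x\ }A\xrightarrow{\ x^{p-1}\ }A\xrightarrow{\ x\ }A\xrightarrow{\ x^{p-1}\ }A$$
in degrees $0,\dots,4$. Its cohomology is $K$ in degree $0$ and $A/(x^{p-1})$ in degree $4$. Regard $F=KQ\otimes_AF_0$ as a complex of $KG$-modules. The stable category is the quotient of the bounded derived category by the perfect complexes [Ri], so $F$ determines a module $M$.

The complex $U=F_0^*\otimes_KF$ consists of free $A$-modules in degrees $-4,\dots,4$. Its cohomology lies in degrees $-4,0,4$. Let $J$ be the complex of $N$-fixed points of an injective $KL$-resolution of $K$. Then
$$E^5_G(M,M)\cong\hat H^5(L,U)\cong H^5(L,U)\cong H^5(L/N,J\otimes U).$$
The first isomorphism is adjunction, the second holds because $U$ vanishes above degree four, and the third because $N$ acts trivially on $U$.

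The cohomology of $J$ is $H^*(N,K)$. Truncation therefore filters $J$, in the derived category of $A$, with four pieces: $K$ in degree zero, complexes $J_r$ with cohomology $K$ in degrees $4r-1$ and $4r$ for $r=1,2$, and a complex with cohomology in degrees at least $11$. We show that none contributes to $H^5(L/N,J\otimes U)$.

The first contributes nothing, since $U$ is a bounded complex of free modules in degrees at most four. The last, after tensoring with $U$, has cohomology only in degrees at least seven.

The complex $J_r$ is determined by a class in the one-dimensional space $\mathrm{Ext}^2_A(K,K)$. Up to a non-zero scalar this class is $d_2(\zeta^r)$, which is non-zero by Lemma 3.5(2). Hence $J_r$ is isomorphic to $A\xrightarrow{x}A$ in degrees $4r-1,4r$. Since $H^i(L/N,A\otimes U)\cong H^i(U)$, there is an exact sequence
$$H^{5-4r}(U)\longrightarrow H^5(L/N,J_r\otimes U)\longrightarrow H^{6-4r}(U).$$
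Both outer terms vanish. Thus $E^5_G(M,M)=0$.

If all indecomposable summands of $M$ were rigid, then $M$ would be relatively $N$-projective by Lemma 3.1(2). The $KQ$-module $\hat H^0(N,M)$ would then be a summand of $\hat H^0(N,M)\otimes KQ$, and hence projective. But the Künneth formula gives an isomorphism of $KQ$-modules
$$\hat H^0(N,M)\cong H^0(F)\oplus H^4(F),$$
and $H^0(F)=K[G/L]$ is not projective over $KQ$. So $M$ has a non-rigid indecomposable summand $M_0$. □

Corollary 4.2 and Proposition 4.3 complete the proof of Theorem 0.3.

**Example 4.4.** Theorem 0.2 cannot be extended to all blocks in any positive characteristic. The group $M_{11}\times C_2$ is in case (b) for $p=2$. The group $C_9\rtimes\mathrm{Aut}(C_9)$, of order $54$, is in case (c) for $p=3$. For $p\geq5$, the group $(C_p\rtimes\mathrm{Aut}(C_p))\times C_p$ is in case (a). All of these groups satisfy Conjecture S at the indicated prime, by Theorem 0.4.
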